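# An Exact Constitutive Law for the Two-Dimensional Inverse Energy Cascade and the Sign of its Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truncated gradient expansion of the turbulent stress (Eyink 2006) makes the two-dimensional (2D) energy flux roughly proportional to the stretching rate of filtered vorticity-gradients, and predicts inverse transfer if these gradients are amplified on average. We replace the approximation by an identity and, for narrow-band forcing, prove the hypothesis. For the Helmholtz filter, a positive large-scale energy obeys a local balance whose flux is exactly $\ell^4\nabla\bar\omega\cdot\bar{\mathsf S}\nabla\bar\omega$, involving the single scale $\ell$. No other filter gives such a law for the mean flux, but every smooth filter obeys an exact triadic extension. The mean of $\nabla\bar\omega\cdot\bar{\mathsf S}\nabla\bar\omega$ is $-\varepsilon/\ell^4$ in an inverse energy cascade and $-\eta/\ell^2$ in an enstrophy cascade. We then consider the Navier–Stokes equation with white-noise forcing concentrated on two adjacent wavenumber shells. For every stationary solution we prove that filtered vorticity-gradients are stretched on average at every scale, and that the mean flux for a Gaussian or any other strictly convex filter lies between two negative multiples of $\varepsilon\min(1,Re^2)$. The upscale flux therefore does not vanish in the inviscid limit.

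## 1. Introduction

Nearly sixty years have passed since Kraichnan (1967) proposed that 2D turbulence carries energy to large scales and enstrophy to small scales. Simulations and experiments support this picture, but the rigorous results remain incomplete. The constant-flux laws have been derived from hypotheses on the dissipation (Eyink 1996; Bedrossian et al. 2020; Dudley 2023). Gkioulekas & Tung (2007) showed without such hypotheses that weighted integrals of the spectral energy flux are negative. Their inequalities give no magnitude, and allow the flux to vanish as the Reynolds number grows. Sznitman & Widmayer (2026) obtained inviscid condensation bounds for a Galerkin-type system with added random stirring.

The mechanism of the transfer has been studied mainly by filtering. If $\bar{\mathbf u}$ is the velocity filtered at length $\ell$ and $\bar{\mathsf S}$ its strain, the stress and the energy flux are
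$$\boldsymbol\tau=\overline{\mathbf u\mathbf u}-\bar{\mathbf u}\bar{\mathbf u},\qquad \Pi=-\bar{\mathsf S}:\boldsymbol\tau. \tag{1.1}$$
Extending the vortex-thinning argument of Kraichnan (1976), Eyink (2006), hereafter E06, expanded $\boldsymbol\tau$ in scales and in gradients. Its principal deviatoric terms were a stress proportional to the strain rotated by $45^\circ$, a tension along vorticity contours, and an eddy-viscosity from differential rotation of the strain. For the filter-scale terms at second order, E06 obtained
$$\langle\Pi\rangle\approx \mathrm{const}\cdot\ell^4\,\Gamma,\qquad \Gamma=\langle\nabla\bar\omega\cdot\bar{\mathsf S}\,\nabla\bar\omega\rangle, \tag{1.2}$$
with a positive constant. Negative $\Gamma$ means that vorticity-gradients are amplified. The theory was tested by Chen et al. (2006) and Xiao et al. (2009). Johnson (2020, 2021) later found an exact formula for the Gaussian filter. In 2D its single-scale part vanishes, leaving an integral over all subfilter scales whose sign the formula does not determine.

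Three questions are thus left open. The error in (1.2) is not controlled, the value of $\Gamma$ is not known, and $\Gamma<0$ is only argued to be plausible.

Our aim is to address all three. Starting from a stress formula of Germano (1986), we obtain a local energy balance in which (1.2) holds exactly and pointwise [Section 2.1.1, Appendix A]. This fixes the mean energy flux, the enstrophy flux and the relative rotation of strain frames in terms of $\Gamma$ alone [Section 2.1.2]. We show that the filter concerned is unique, and give the exact law for all others [Section 2.1.3, Appendix B]. We then evaluate $\Gamma$ in steady states [Section 2.2.1] and determine its sign [Section 2.2.2]. Finally, for random forcing concentrated on two adjacent shells, we bound $\Gamma$ and $\langle\Pi\rangle$ away from zero uniformly in viscosity and drag [Section 2.2.3, Appendix C]. To our knowledge, this is the first such bound for the 2D Navier–Stokes equation that makes no assumption on the solution.

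## 2. The Exact Model in 2D

We consider smooth, periodic, zero-mean solutions of
$$\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\nabla p=\mathbf r,\qquad \nabla\cdot\mathbf u=0,\qquad \mathbf r=\nu\Delta\mathbf u-\mu\mathbf u+\mathbf f, \tag{2.1}$$
with viscosity $\nu>0$ and drag $\mu\ge0$. Brackets denote a space-average, and in Section 2.2 also an average over the steady state.

We keep the notation of E06. Thus $\partial_ju_i=\mathsf S_{ij}-\frac12\epsilon_{ij}\omega$, the skew-strain is $\tilde{\mathsf S}=\mathsf S\boldsymbol\epsilon$, and the skew-gradient is $\tilde\nabla=\boldsymbol\epsilon\nabla$. The strain has eigenvalues $\pm\sigma$, and its stretching axis makes an angle $\alpha$ with a fixed direction. We shall use
$$\Delta\mathbf u=-\tilde\nabla\omega,\qquad \mathsf S:\tilde{\mathsf S}=0,\qquad \boldsymbol\epsilon^\top\mathsf S\boldsymbol\epsilon=-\mathsf S,\qquad \partial_l\mathbf u\,\partial_l\mathbf u=\omega\tilde{\mathsf S}+(\sigma^2+\tfrac14\omega^2)\mathsf I. \tag{2.2}$$

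For a function $\phi$ of the squared wavenumber $a=k^2$, define
$$\mathcal F[\phi]=\langle\,\phi(-\Delta)\mathbf u\cdot(\mathbf u\cdot\nabla)\mathbf u\,\rangle. \tag{2.3}$$
Conservation of energy and enstrophy means that $\mathcal F[1]=\mathcal F[a]=0$. For a radial filter with Fourier transform $\hat G$, integration by parts in (1.1) gives $\langle\Pi\rangle=\mathcal F[\hat G^2]$. The mean enstrophy flux is likewise $\langle Z\rangle=\mathcal F[a\hat G^2]$.

### 2.1. The Single-Scale Law

From now on an overbar, also in the definition of $\Gamma=\Gamma(\ell)$, denotes the Helmholtz filter
$$\bar{\mathbf u}=(1-\ell^2\Delta)^{-1}\mathbf u,\qquad \hat G=g_\ell(a)=\frac1{1+\ell^2a}. \tag{2.4}$$
Its kernel $K_0(r/\ell)/2\pi\ell^2$ is positive and decays exponentially.

#### 2.1.1. The Stress and the Local Flux

The small-scale velocity for this filter is
$$\mathbf u'=\mathbf u-\bar{\mathbf u}=-\ell^2\Delta\bar{\mathbf u}=\ell^2\tilde\nabla\bar\omega,$$
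so it points exactly along the contours of $\bar\omega$. Applying $1-\ell^2\Delta$ to (1.1) and using the product rule gives Germano's (1986) formula
$$(1-\ell^2\Delta)\boldsymbol\tau=2\ell^2\,\partial_l\bar{\mathbf u}\,\partial_l\bar{\mathbf u}+\mathbf u'\mathbf u'.$$
By (2.2), its 2D form is
$$(1-\ell^2\Delta)\boldsymbol\tau=2\ell^2\,\bar\omega\,\tilde{\bar{\mathsf S}}+\ell^4\,\tilde\nabla\bar\omega\,\tilde\nabla\bar\omega+2\ell^2(\bar\sigma^2+\tfrac14\bar\omega^2)\mathsf I. \tag{2.5}$$
The skew-strain stress and the contour tension of E06 appear here with no remainder. The differential-rotation stress arises when $1-\ell^2\Delta$ is inverted on the first term.

Only the tension has a component along $\bar{\mathsf S}$. Hence, at every point,
$$-\bar{\mathsf S}:(1-\ell^2\Delta)\boldsymbol\tau=\ell^4\,\nabla\bar\omega\cdot\bar{\mathsf S}\,\nabla\bar\omega. \tag{2.6}$$
The left side is itself an energy flux. Consider the positive density
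$$e=\tfrac12|\bar{\mathbf u}|^2+\tfrac12\ell^2\bar\omega^2,\qquad \langle e\rangle=\tfrac12\sum_{\mathbf k}\frac{|\hat{\mathbf u}(\mathbf k)|^2}{1+\ell^2k^2},$$
which measures the kinetic energy at scales larger than $\ell$. We show in Appendix A that
$$\boxed{\ \partial_te+\nabla\cdot\mathbf J=-\ell^4\,\nabla\bar\omega\cdot\bar{\mathsf S}\,\nabla\bar\omega+\bar{\mathbf u}\cdot\bar{\mathbf r}+\ell^2\bar\omega\,\mathrm{curl}\,\bar{\mathbf r}\ } \tag{2.7}$$
with an explicit current $\mathbf J$. Apart from spatial transport, the nonlinearity feeds $e$ precisely where the large-scale strain amplifies the large-scale vorticity-gradient.

Without its $\mathbf u'\mathbf u'$ term, (2.5) is the Rational LES model. Nadiga & Bouchet (2011) showed that in 2D this coincides with the LANS-$\alpha$ model, whose nonlinearity conserves $\langle e\rangle$. Equation (2.7) identifies the transfer that those models omit.

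The law involves one filter scale, but it does not contradict the weak scale-locality emphasized in E06. Because $g_\ell$ decays slowly, $\nabla\bar\omega$ retains contributions from all subfilter scales.

#### 2.1.2. The Mean Flux

By (2.3), $\mathcal F[g_\ell]=-\langle\bar{\mathsf S}:\mathbf u\mathbf u\rangle$, and $\mathbf u\mathbf u=(1-\ell^2\Delta)(\bar{\mathbf u}\bar{\mathbf u}+\boldsymbol\tau)$. The part containing $\bar{\mathbf u}\bar{\mathbf u}$ contributes nothing, because $\mathcal F[1]=\mathcal F[a]=0$ for the field $\bar{\mathbf u}$. Therefore (2.6) gives, for every incompressible field,
$$\mathcal F[g_\ell]=\ell^4\,\Gamma(\ell). \tag{2.8}$$
The left side is the mean of the usual flux (1.1) for the positive kernel $e^{-r/\ell}/2\pi\ell r$, whose transform is $g_\ell^{1/2}$. Thus (1.2) is exact, with constant one, when this filter is applied once to define the flux and twice to define the stretching.

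The usual fluxes for the Helmholtz filter follow by differentiation. With $s=\ell^2$ we have $g_\ell^2=\partial_s(sg_\ell)$ and $ag_\ell^2=-\partial_sg_\ell$, so that
$$\langle\Pi\rangle=\frac{d}{d\ell^2}\big(\ell^6\Gamma\big),\qquad \langle Z\rangle=-\frac{d}{d\ell^2}\big(\ell^4\Gamma\big). \tag{2.9}$$

The same function determines the rotation of strain frames. The 2D Betchov relation of E06, valid for any periodic incompressible field, states that
$$\Gamma=-\langle\bar{\mathsf S}:(\nabla\bar\omega\cdot\nabla)\tilde{\bar{\mathsf S}}\rangle=4\langle\bar\sigma^2\,\nabla\bar\omega\cdot\nabla\bar\alpha\rangle. \tag{2.10}$$
The small-scale strain is $\mathsf S'=-\ell^2\Delta\bar{\mathsf S}$. Integrating by parts, and noting that $\partial_l\bar{\mathsf S}:\partial_l\tilde{\bar{\mathsf S}}=0$, we get $\langle\bar\omega\,\bar{\mathsf S}:\tilde{\mathsf S}'\rangle=-\ell^2\Gamma$. In polar form,
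$$2\,\big\langle\bar\omega\,\bar\sigma\sigma'\sin2(\alpha'-\bar\alpha)\big\rangle=\ell^2\,\Gamma. \tag{2.11}$$
When $\Gamma<0$, the small-scale frame therefore lags the large-scale frame in positive vorticity and leads it in negative vorticity, in this weighted mean. This is an exact counterpart of the lag predicted in E06, where the weight was the small-scale vorticity.

#### 2.1.3. Other Filters

Write the unfiltered stretching rate as a sum over triads,
$$\langle\nabla\omega\cdot\mathsf S\nabla\omega\rangle=\sum_{\mathbf k+\mathbf p+\mathbf q=0}b(\mathbf k,\mathbf p,\mathbf q),\qquad b=-\hat\omega(\mathbf k)\hat\omega(\mathbf q)\;\mathbf k\cdot\hat{\mathsf S}(\mathbf p)\mathbf q .$$
In Appendix B we show that, for $\phi\in C^2$ with $\phi$ and $\phi''$ bounded,
$$\mathcal F[\phi]=\sum_{\mathbf k+\mathbf p+\mathbf q=0}\phi[k^2,p^2,q^2]\;b(\mathbf k,\mathbf p,\mathbf q). \tag{2.12}$$
Here $\phi[\cdot,\cdot,\cdot]$ is the second divided difference. It is non-negative if $\phi$ is convex, and we call a filter *convex* when $\phi=\hat G^2$ is convex in $a$. The Gaussian and Helmholtz filters are strictly convex. For any convex filter, the mean flux is a sum of the triadic stretching terms with non-negative weights.

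For the Gaussian filter, $\phi=e^{-\ell^2a}$. The Hermite–Genocchi formula expresses $\phi[a,b,c]$ as the integral of $\phi''$ over convex combinations of $a,b,c$. It turns (2.12) into
$$\langle\Pi\rangle_{\rm Gauss}=\iint_{\substack{t_1+t_2+t_3=\ell^2\\ t_i\ge0}}\big\langle\nabla\omega_{t_1}\cdot\mathsf S_{t_2}\nabla\omega_{t_3}\big\rangle\,dt_1\,dt_2, \tag{2.13}$$
where the subscript $t$ denotes $e^{t\Delta}$. The triangle has area $\ell^4/2$. This agrees with the constant in (1.2) when the formula of E06 is evaluated with the complete Gaussian moments.

One might hope for an exact single-scale law with some other filter, but there is none. Let $\phi\in C^2$ satisfy $\phi(0)=1$ and $\phi(\infty)=0$. Let $\Gamma_g$ be the stretching rate of the field filtered with a continuous positive transform $g$, where $g(0)=1$. We prove in Appendix B:

*If $\mathcal F[\phi]=\lambda\Gamma_g$ for a constant $\lambda\neq0$ and all periodic fields, then $\phi=g=g_\ell$ and $\lambda=\ell^4$ for some $\ell>0$.*

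In particular, (1.2) is never exact with the same such filter on both sides, since that would require $\phi=g^2$.

### 2.2. Forced Steady States

Take the box to be $[0,2\pi)^2$, and expand $\mathbf u=\sum x_{\mathbf k}\mathbf e_{\mathbf k}$ in orthonormal real Fourier modes, one for each non-zero $\mathbf k\in\mathbb Z^2$. Let $F_{\mathbf k}$ be the mean energy input to a mode, and $D_{\mathbf k}=(\mu+\nu k^2)\langle x_{\mathbf k}^2\rangle$ its mean dissipation. Stationarity gives
$$\mathcal F[\phi]=\sum_{\mathbf k}\phi(k^2)(F_{\mathbf k}-D_{\mathbf k}). \tag{2.14}$$
In particular $\varepsilon=\sum F_{\mathbf k}=\sum D_{\mathbf k}$ and $\eta=\sum k^2F_{\mathbf k}=\sum k^2D_{\mathbf k}$. We set $k_f^2=\eta/\varepsilon$.

#### 2.2.1. The Inertial-Range Values

Insert $g_\ell=1-\ell^2ag_\ell$ into (2.8) and (2.14). The result is
$$\Gamma(\ell)=-\frac{I(\ell)-\Lambda(\ell)}{\ell^2},\qquad I=\sum\frac{k^2F_{\mathbf k}}{1+\ell^2k^2},\qquad \Lambda=\sum\frac{k^2D_{\mathbf k}}{1+\ell^2k^2}. \tag{2.15}$$
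For forcing on a single shell, $I=\eta/(1+\ell^2k_f^2)$.

The correction $\Lambda$ is controlled at all scales by one number,
$$\theta=\frac{\Lambda(1/k_f)}{\eta}=\frac1\varepsilon\sum\frac{k^2D_{\mathbf k}}{k^2+k_f^2}.$$
Indeed, comparing term by term gives $0\le\Lambda(\ell)\le\theta\eta\max\{1,(\ell k_f)^{-2}\}$. If the forcing is confined to wavenumbers comparable with $k_f$, it follows that
$$\Gamma\simeq-\frac{\varepsilon}{\ell^4}\quad\big(1\ll\ell k_f\ll\theta^{-1/2}\big),\qquad\qquad \Gamma\simeq-\frac{\eta}{\ell^2}\quad\big(\theta^{1/2}\ll\ell k_f\ll1\big). \tag{2.16}$$
These laws contain no adjustable constant and require no isotropy. They are velocity-gradient analogues of the third-order structure-function laws of Bernard (1999) and Lindborg (1999). Through (2.10) and (2.11) they also give the values of both rotation correlations.

The condition $\theta\to0$ is exactly the dual cascade. For any $K$, the definition of $\theta$ gives
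$$\sum_{k\ge K}D_{\mathbf k}\le\theta\varepsilon\Big(1+\frac{k_f^2}{K^2}\Big),\qquad \sum_{k\le K}k^2D_{\mathbf k}\le\theta\eta\Big(1+\frac{K^2}{k_f^2}\Big),\qquad \theta\le\frac{K^2}{k_f^2}+\frac1\varepsilon\sum_{k\ge K}D_{\mathbf k}.$$
So $\theta\to0$ if and only if all the energy is dissipated at $k\ll k_f$ and all the enstrophy at $k\gg k_f$. This type of spectral criterion also appears in Dudley (2023).

For single-shell forcing, $-\Gamma(1/k_f)=(\frac12-\theta)\varepsilon k_f^4$. The stretching rate at the forcing scale thus never exceeds $\frac12\varepsilon k_f^4$, and it approaches that value exactly when the dual cascade is complete.

#### 2.2.2. The Sign of the Flux

Some restriction on the forcing is needed to obtain a sign. Every smooth field is a steady solution for a suitable force, and $\mathbf u\to-\mathbf u$ reverses $\Gamma$.

Choose $a_1\le a_2$, and let $L$ be the linear function interpolating $\phi$ at these points (the tangent, if they coincide). Since $\mathcal F[L]=0$, (2.14) becomes
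$$\mathcal F[\phi]=-\sum\big[\phi(k^2)-L(k^2)\big](D_{\mathbf k}-F_{\mathbf k}). \tag{2.17}$$
For $\phi=g_\ell$, (2.8) then gives
$$\Gamma(\ell)=-\frac{1}{(1+\ell^2a_1)(1+\ell^2a_2)}\sum\frac{(k^2-a_1)(k^2-a_2)}{1+\ell^2k^2}\,(D_{\mathbf k}-F_{\mathbf k}). \tag{2.18}$$

Suppose that the force, deterministic or random, acts on one shell or on two *adjacent* shells $k^2=a_1,a_2$. Adjacent means that no lattice vector has $a_1<k^2<a_2$; an example is $a_1=n^2$, $a_2=n^2+1$. Then the terms containing $F_{\mathbf k}$ vanish, and all the remaining terms have the same sign. Hence $\Gamma(\ell)\le0$ at every scale, with equality only if the unforced shells contain no energy. Likewise $\langle\Pi\rangle\le0$ for every convex filter.

The same signs hold for a wider forcing band $[a_1,a_2]$, provided that no interior shell dissipates more than the force supplies to it. The inequality $\mathcal F[\phi]\le0$ is a superposition of those of Gkioulekas & Tung (2007). It is the identity (2.8) that converts it into the stretching hypothesis of E06.

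#### 2.2.3. Bounds at All Reynolds Numbers

The sign alone does not exclude a negligible flux. With white noise on a single shell there is in fact always a Gaussian stationary state with zero flux, because the nonlinearity vanishes on that shell. (At small viscosity it need not be the only stationary state; see arXiv:2612.36305.) We now show that with two shells no such escape is possible.

Let the force be smooth in space and white in time,
$$\mathbf f=\sum\sqrt{2F_{\mathbf k}}\,\dot W_{\mathbf k}\,\mathbf e_{\mathbf k},$$
with independent Wiener processes $W_{\mathbf k}$. Let $a_1<a_2$ be adjacent shells, each receiving at least a fraction $\kappa>0$ of $\varepsilon$. Denote the set of all other modes by $\mathcal O$, and put
$$\rho=\frac1\varepsilon\sum_{\mathcal O}k^4F_{\mathbf k},\qquad Re=\frac{\varepsilon^{1/2}}{(\mu+\nu)^{3/2}},\qquad \beta=\min(1,Re^2).$$

**Theorem.** *There are positive constants $c,C,\rho_0$, depending only on $a_1,a_2,\kappa$, with the following property. For all $\nu>0$, $\mu\ge0$ and $\rho\le\rho_0\beta$, every stationary solution of (2.1) satisfies*
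$$\Gamma(\ell)\le-\frac{c\,\varepsilon\beta}{(1+\ell^2)^3}\qquad\text{for all }\ell>0. \tag{2.19}$$
*For every bounded, strictly convex $\phi$, with $c,C,\rho_0$ now depending also on $\phi$,*
$$-C\,\varepsilon\beta\le\mathcal F[\phi]\le-c\,\varepsilon\beta. \tag{2.20}$$

The proof is in Appendix C. It rests on three facts:

1. Energy and enstrophy evolve slowly, and their statistics keep both shells excited at the same time unless other modes are excited too.
2. Two adjacent shells always drive other modes, with no cancellation possible.
3. In a steady state this driving must be balanced, which requires the other modes to have amplitudes comparable with the forced ones when $Re\ge1$.

For $Re\ge1$ the bounds are independent of viscosity and drag, and they survive a small forcing of all other modes. They apply to the Gaussian filter, so the multi-scale thinning integral of Johnson (2021) has a mean bounded away from zero.

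They also apply to Kraichnan's spectral flux $\Pi(K)=\sum_{k\le K}(F_{\mathbf k}-D_{\mathbf k})$. Since $\mathcal F[e^{-a}]=\int_0^\infty e^{-K^2}\Pi(K)\,dK^2$, we must have $\Pi(K)\le-c\varepsilon\beta$ for some $K$.

## 3. Discussion

The relation between energy flux and vorticity-gradient stretching, derived in E06 by truncation, is exact when the filters are chosen as in (2.8). Several predictions follow that can be checked with a single filtering operation at each scale. In an inverse cascade range, the three quantities
$$-\ell^4\langle\nabla\bar\omega\cdot\bar{\mathsf S}\nabla\bar\omega\rangle,\qquad -4\ell^4\langle\bar\sigma^2\nabla\bar\omega\cdot\nabla\bar\alpha\rangle,\qquad -2\ell^2\langle\bar\omega\bar\sigma\sigma'\sin2(\alpha'-\bar\alpha)\rangle$$
must all equal $\varepsilon$. Each accounts for the whole mean flux, so contour stretching, differential rotation and frame lag are three measures of the same mean transfer. The ratio of $-\Gamma(1/k_f)$ to $\frac12\varepsilon k_f^4$ shows how close a flow forced on one shell comes to the dual cascade.

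The results have two limitations. First, (2.5) is not a reduced model, because the Helmholtz filter is invertible and a coarse grid cannot represent $\nabla\bar\omega$ exactly. Second, the Theorem does not establish Kraichnan's cascade. Its constant $c$ is small and deteriorates as $k_f$ increases, and we have not shown that the energy travels far below the forcing wavenumber. The values (2.16) remain conditional on $\theta$ being small. To prove $\theta\to0$, one would have to show that the upper bound $\frac12\varepsilon k_f^4$ is approached.

## Appendix A. The Local Energy Balance

Put $s=\ell^2$. The filtered equation is
$$\partial_t\bar{\mathbf u}+(\bar{\mathbf u}\cdot\nabla)\bar{\mathbf u}+\nabla\bar p=-\nabla\cdot\boldsymbol\tau+\bar{\mathbf r}.$$
Its scalar product with $\bar{\mathbf u}$ gives
$$\partial_t\tfrac12|\bar{\mathbf u}|^2+\nabla\cdot\big[(\tfrac12|\bar{\mathbf u}|^2+\bar p)\bar{\mathbf u}+\boldsymbol\tau\bar{\mathbf u}\big]=\bar{\mathsf S}:\boldsymbol\tau+\bar{\mathbf u}\cdot\bar{\mathbf r}. \tag{A1}$$
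Its curl, multiplied by $s\bar\omega$, gives
$$\partial_t\tfrac12s\bar\omega^2+\nabla\cdot(\tfrac12s\bar\omega^2\bar{\mathbf u})=-s\bar\omega\,\mathrm{curl}\,(\nabla\cdot\boldsymbol\tau)+s\bar\omega\,\mathrm{curl}\,\bar{\mathbf r}. \tag{A2}$$
For any vector field $\mathbf y$ we have $\bar\omega\,\mathrm{curl}\,\mathbf y=\nabla\cdot(\bar\omega\boldsymbol\epsilon\mathbf y)+\mathbf y\cdot\tilde\nabla\bar\omega$. Since $s\tilde\nabla\bar\omega=\mathbf u'$, this yields
$$s\bar\omega\,\mathrm{curl}\,(\nabla\cdot\boldsymbol\tau)=\nabla\cdot\big[s\bar\omega\,\boldsymbol\epsilon(\nabla\cdot\boldsymbol\tau)+\boldsymbol\tau\mathbf u'\big]+s\,\boldsymbol\tau:\Delta\bar{\mathsf S}.$$
Moreover,
$$\boldsymbol\tau:\Delta\bar{\mathsf S}=\bar{\mathsf S}:\Delta\boldsymbol\tau+\partial_l(\boldsymbol\tau:\partial_l\bar{\mathsf S}-\bar{\mathsf S}:\partial_l\boldsymbol\tau).$$
The sum of (A1) and (A2) therefore has the nonlinear source $\bar{\mathsf S}:(1-s\Delta)\boldsymbol\tau$ and the current
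$$J_l=(e+\bar p)\bar u_l+\tau_{lj}u_j+s\bar\omega\,\epsilon_{lj}\partial_i\tau_{ij}+s(\boldsymbol\tau:\partial_l\bar{\mathsf S}-\bar{\mathsf S}:\partial_l\boldsymbol\tau).$$
Together with (2.6), this is (2.7).

## Appendix B. The Triad Formula and Uniqueness of the Filter

Let $\mathbf u$ first be a trigonometric polynomial. With $z=-1/\ell^2$, (2.8) reads
$$\mathcal F\Big[\frac1{z-a}\Big]=\sum\frac{b(\mathbf k,\mathbf p,\mathbf q)}{(z-k^2)(z-p^2)(z-q^2)}.$$
This is (2.12) for $\phi=(z-a)^{-1}$. Expanding both sides in powers of $1/z$ proves (2.12) for all polynomials $\phi$. Approximation in $C^2$ on a compact interval extends it to $\phi\in C^2$. Since $|\phi[\cdot,\cdot,\cdot]|\le\frac12\sup|\phi''|$, dominated convergence extends it to smooth fields.

For uniqueness, take the stream function
$$\psi=\cos\mathbf k\cdot\mathbf x+\cos\mathbf p\cdot\mathbf x+\cos\mathbf q\cdot\mathbf x,$$
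with $\mathbf k+\mathbf p+\mathbf q=0$ and $\mathbf p\times\mathbf q\ne0$. It is periodic on an oblique lattice. Let the squared lengths $a,b,c$ of the three vectors be distinct. Direct calculation gives
$$\mathcal F[\phi]=-\tfrac14(\mathbf p\times\mathbf q)\big[\phi(a)(b-c)+\phi(b)(c-a)+\phi(c)(a-b)\big]=\phi[a,b,c]\,\Gamma_0,$$
where $\Gamma_0=\frac14(\mathbf p\times\mathbf q)(a-b)(b-c)(c-a)\neq0$. By (2.12), $\Gamma_0$ is the unfiltered stretching rate, so $\Gamma_g=g(a)g(b)g(c)\Gamma_0$.

Any three distinct numbers in an interval $(A,2A)$ are the squared sides of a triangle. On such an interval the hypothesis therefore gives $\phi[a,b,c]=\lambda g(a)g(b)g(c)$. The third divided difference is then
$$\phi[a,b,c,d]=\frac{\phi[a,b,c]-\phi[b,c,d]}{a-d}=-\lambda\,g(a)g(b)g(c)g(d)\,\frac{1/g(a)-1/g(d)}{a-d}.$$
The left side is symmetric in its four arguments. Hence all chords of $1/g$ have the same slope, and $1/g$ is linear on $(A,2A)$. As $A$ is arbitrary, $g=1/(1+sa)$ for some $s\ge0$.

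If $s=0$, then $\phi$ is a non-constant quadratic, which contradicts $\phi(\infty)=0$. If $s>0$, then $\phi-\lambda s^{-2}g$ has vanishing second differences on each interval and is therefore linear. The conditions at $0$ and $\infty$ now force $\phi=g$ and $\lambda=s^2$.

## Appendix C. Proof of the Bounds

For $\nu>0$ and smooth noise, stationary solutions exist and their Sobolev norms have finite moments of all orders (Kuksin & Shirikyan 2012, chapter 2; the drag has a favourable sign in each estimate). We use this only to justify Itô's formula.

Measure time in units of $(\mu+\nu)^{-1}$ and velocity in units of $[\varepsilon/(\mu+\nu)]^{1/2}$. Then $\varepsilon=1$, and the damping rate $\gamma(a)=(\mu+\nu a)/(\mu+\nu)$ obeys $1\le\gamma(a)\le a$ for $a\ge1$. The equation becomes
$$dx_{\mathbf k}=-\big[Re\,(B(\mathbf u),\mathbf e_{\mathbf k})+\gamma(k^2)x_{\mathbf k}\big]dt+\sqrt{2F_{\mathbf k}}\,dW_{\mathbf k}.$$
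Here $B(\mathbf u,\mathbf v)$ is the solenoidal part of $(\mathbf u\cdot\nabla)\mathbf v$, and $B(\mathbf u)=B(\mathbf u,\mathbf u)$. Inner products and norms are those of $L^2$ with normalized area, and $\mathbb E$ is the stationary expectation.

Write $\mathbf u=\mathbf v+\mathbf w$ and $\mathbf v=\mathbf v_1+\mathbf v_2$, where $\mathbf v_i$ lies in the shell $\mathcal S_i=\{k^2=a_i\}$ and $\mathbf w$ lies in $\mathcal O$. Superscripts $\mathcal S$ and $\mathcal O$ denote projections onto the two shells and onto the rest. Put $h=a_2-a_1$, $\gamma_i=\gamma(a_i)$, $\varepsilon_i=\sum_{\mathcal S_i}F_{\mathbf k}$, and
$$E_i=\|\mathbf v_i\|^2,\qquad \Omega=\sum k^2x_{\mathbf k}^2,\qquad P=\sum k^2\gamma(k^2)x_{\mathbf k}^2 .$$
Let $P_{\mathcal O}$ be the part of $P$ from $\mathcal O$. The quantity we must estimate is
$$\delta=\mathbb EP_{\mathcal O}=\sum_{\mathcal O}k^2D_{\mathbf k}.$$
We may assume $\rho\le1$, so that $\delta\le\eta\le a_2+1$. All constants depend only on $a_1,a_2,\kappa$, and may change from line to line.

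**C.1. Moments.** The process $\Omega$ has drift $2(\eta-P)$. Its quadratic variation has rate $8\sum k^4F_{\mathbf k}x_{\mathbf k}^2\le8\eta\Omega$. Stationarity of $\Omega^{n+1}$ therefore gives
$$\mathbb E[\Omega^nP]\le(2n+1)\,\eta\,\mathbb E\,\Omega^n.$$
Since $P\ge\Omega$, induction yields $\mathbb E\,\Omega^3\le\mathbb E[\Omega^2P]\le C$. We also have $\|\mathbf w\|^2\le P_{\mathcal O}\le P$ and $\|\mathbf u\|^2\le\Omega$. By the Cauchy–Schwarz inequality,
$$\mathbb E[\Omega P_{\mathcal O}]+\mathbb E\big[\|\mathbf w\|\,\|\mathbf u\|^2\big]+\mathbb E\big[\|\mathbf w\|\,\|\mathbf u\|^3\big]\le C\delta^{1/2}. \tag{C1}$$

**C.2. Simultaneous excitation of the shells.** We apply Itô's formula to a function of energy and enstrophy, a device used by Kuksin (2008). Let $\chi_1(a)=(a_2-a)/h$ and $\chi_2(a)=(a-a_1)/h$, and define
$$X_i=\sum\chi_i(k^2)x_{\mathbf k}^2,\qquad Y_i=\sum\chi_i(k^2)\gamma(k^2)x_{\mathbf k}^2,\qquad \varepsilon_i^*=\sum\chi_i(k^2)F_{\mathbf k}.$$
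Each $X_i$ is a linear combination of energy and enstrophy. Its drift is therefore $2(\varepsilon_i^*-Y_i)$, with no term containing $Re$. Stationarity of $X_i$ and of $X_1X_2$ gives $\mathbb EY_i=\varepsilon_i^*$ and
$$\mathbb E[X_1Y_2+X_2Y_1]=\varepsilon_2^*\,\mathbb EX_1+\varepsilon_1^*\,\mathbb EX_2+4\sum\chi_1(k^2)\chi_2(k^2)F_{\mathbf k}\,\mathbb Ex_{\mathbf k}^2. \tag{C2}$$

Now $\chi_i(a_j)=\delta_{ij}$, and $|\chi_i(a)|\le Ca$ for $a\geq1$. So the last sum in (C2) is $O(\rho)$, and
$$|X_i-E_i|+|Y_i-\gamma_iE_i|\le CP_{\mathcal O},\qquad |X_i|+E_i\le C\Omega,\qquad |\varepsilon_i^*-\varepsilon_i|\le C\rho .$$
It follows that $\mathbb EX_i=\varepsilon_i/\gamma_i+O(\delta+\rho)$. It also follows that $X_1Y_2+X_2Y_1$ differs from $(\gamma_1+\gamma_2)E_1E_2$ by at most $C\Omega P_{\mathcal O}$. Substituting in (C2), and using (C1) and $\delta\le C\delta^{1/2}$, we obtain
$$\mathbb E[E_1E_2]=\frac{\varepsilon_1\varepsilon_2}{\gamma_1\gamma_2}+O(\delta^{1/2}+\rho)\ \ge\ \frac{\kappa^2}{a_2^2}-C(\delta^{1/2}+\rho). \tag{C3}$$

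**C.3. Absence of cancellation.** We claim that
$$\|B(\mathbf v)^{\mathcal O}\|^2\ge\frac{E_1E_2}{8a_1a_2^2}. \tag{C4}$$
This is a quantitative two-shell version of a theorem of Elgindi, Hu & Šverák (2017), that an Euler solution with finitely many Fourier modes is supported on a circle or a line.

We first show that adjacent shells satisfy
$$h^2<a_1+a_2,\qquad\text{or equivalently}\qquad h(h-1)<2a_1. \tag{C5}$$
Take $(i,j)\in\mathcal S_1$ with $i\ge j\ge0$.

- If $i>j$, the lattice point $(i,j+1)$ shows that $h\le2j+1$. Then $h(h-1)\le4j^2+2j<2(j+1)^2+2j^2\le2a_1$.
- If $i=j$, the lattice point $(i+1,i-1)$ shows that $h\le2$, while $a_1\ge2$.

Now let $\mathbf k\in\mathcal S_1$ and $\mathbf p\in\mathcal S_2$ satisfy $\mathbf k\cdot\mathbf p\ge0$, and put $\mathbf m=\mathbf k+\mathbf p$. Then $a_1+a_2\le m^2\le4a_2$, so $\mathbf m\in\mathcal O$.

The vectors $\mathbf k$ and $\mathbf p$ are not parallel. If they were, we would have $p-k=|\mathbf p-\mathbf k|\ge1$, and hence $h\ge p+k$, contrary to (C5). Thus $|\mathbf k\times\mathbf p|\ge1$.

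Furthermore, $\mathbf m$ has no second representation $\mathbf k'+\mathbf p'$ with $\mathbf k'\in\mathcal S_1$ and $\mathbf p'\in\mathcal S_2$. Such a $\mathbf k'$ would be the mirror image of $\mathbf k$ in the line through $\mathbf m$. The lattice vector $\mathbf n=\mathbf m-\mathbf k-\mathbf k'$ would then be parallel to $\mathbf m$, with $\mathbf n\cdot\mathbf m=p^2-k^2=h$. This gives $h\ge m\ge(a_1+a_2)^{1/2}$, again contrary to (C5).

Let $\psi^{(i)}=\sum_{\mathcal S_i}\psi_{\mathbf k}e^{\mathrm i\mathbf k\cdot\mathbf x}$ be the stream function of $\mathbf v_i$, so that $E_i=a_i\sum_{\mathcal S_i}|\psi_{\mathbf k}|^2$. Then $\mathrm{curl}\,B(\mathbf v)=h\,\mathbf v_1\cdot\nabla\psi^{(2)}$. By the uniqueness just shown, its Fourier coefficient at $\mathbf m$ is the single term $h(\mathbf k\times\mathbf p)\psi_{\mathbf k}\psi_{\mathbf p}$. Consequently
$$\|B(\mathbf v)^{\mathcal O}\|^2\ge\frac1{4a_2}\sum_{\mathbf k\cdot\mathbf p\ge0}|\psi_{\mathbf k}|^2|\psi_{\mathbf p}|^2.$$
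Since $|\psi_{-\mathbf k}|=|\psi_{\mathbf k}|$, this sum is at least half of the sum over all pairs. That proves (C4).

**C.4. Balance of the driving.** Consider the cubic quantity $\Phi=(\mathbf w,B(\mathbf v))$, a mixed term of the kind used in hypocoercivity (Villani 2009). Because $B(\mathbf v_i)=0$, it is a finite sum of monomials $x_{\mathbf k}x_{\mathbf p}x_{\mathbf m}$ with $\mathbf k\in\mathcal S_1$, $\mathbf p\in\mathcal S_2$, $\mathbf m\in\mathcal O$. The three variables in each monomial are distinct, so there is no Itô correction.

The derivative of $\Phi$ in a direction $\mathbf z$ is
$$\Phi'\mathbf z=(\mathbf z^{\mathcal O},B(\mathbf v))+\big(\mathbf w,\,B(\mathbf z^{\mathcal S},\mathbf v)+B(\mathbf v,\mathbf z^{\mathcal S})\big).$$
Stationarity of $\Phi$ requires
$$\mathbb E\,\Phi'B(\mathbf u)=-Re^{-1}\,\mathbb E\,\Phi'\big(\gamma(-\Delta)\mathbf u\big). \tag{C6}$$

If $\mathbf y$ is solenoidal and contains only modes with $k^2\le4a_2$, then $\|\nabla\mathbf y\|_\infty\le C\|\mathbf y\|$. One integration by parts gives, for any solenoidal $\mathbf z_1,\mathbf z_2$,
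$$|(B(\mathbf z_1,\mathbf z_2),\mathbf y)|\le C\|\mathbf z_1\|\,\|\mathbf z_2\|\,\|\mathbf y\|. \tag{C7}$$
In particular $\|B(\mathbf u)^{\mathcal S}\|\le C\|\mathbf u\|^2$ and $\|B(\mathbf v)\|\le C\|\mathbf u\|^2$. Writing $B(\mathbf u)-B(\mathbf v)=B(\mathbf w,\mathbf u)+B(\mathbf v,\mathbf w)$ and applying (C7), we find
$$\big|\Phi'B(\mathbf u)-\|B(\mathbf v)^{\mathcal O}\|^2\big|\le C\|\mathbf w\|\,\|\mathbf u\|^3.$$
Only modes with $\gamma\le4a_2$ enter $\Phi$, so that
$$|\Phi'(\gamma(-\Delta)\mathbf u)|\le C\|\mathbf w\|\,\|\mathbf u\|^2.$$
Then (C6) and (C1) give
$$\mathbb E\|B(\mathbf v)^{\mathcal O}\|^2\le C(1+Re^{-1})\,\delta^{1/2}. \tag{C8}$$

Combining (C3), (C4) and (C8), we have $1\le C(1+Re^{-1})\delta^{1/2}+C\rho$. For $\rho_0$ sufficiently small, this proves
$$\delta\ge c\beta. \tag{C9}$$

**C.5. The upper bound.** The enstrophy budget of the modes in $\mathcal O$ is
$$\delta=\sum_{\mathcal O}k^2F_{\mathbf k}+Re\,\mathbb E(B(\mathbf u),\Delta\mathbf w).$$
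Enstrophy conservation, for $\mathbf u$ and for $\mathbf v$, gives
$$(B(\mathbf u),\Delta\mathbf w)=-(B(\mathbf u)-B(\mathbf v),\Delta\mathbf v).$$
By (C7) and (C1), $\delta\le\rho+C\,Re\,\delta^{1/2}$, and hence $\delta\le2\rho+C\,Re^2$. Together with $\delta\le a_2+1$ and $\rho\le\rho_0\beta$, this yields
$$\delta\le C\beta. \tag{C10}$$

**C.6. Conclusion.** On $\mathcal O$, the product $(k^2-a_1)(k^2-a_2)$ is positive and lies between $ck^4$ and $Ck^4$. Also $1+\ell^2\le1+\ell^2k^2\le(1+\ell^2)k^2$. The sum in (2.18) is therefore at least $(c\delta-C\rho)/(1+\ell^2)$. Its prefactor has magnitude at least $a_2^{-2}(1+\ell^2)^{-2}$. By (C9), and after decreasing $\rho_0$, this proves (2.19).

Finally, a bounded, strictly convex $\phi$ on $[0,\infty)$ is strictly decreasing, so its chord $L$ has negative slope. The ratio $[\phi(k^2)-L(k^2)]/k^2$ is positive on $\mathcal O$ and tends to $|L'|>0$ as $k\to\infty$. It therefore lies between two positive constants $c_\phi$ and $C_\phi$. By (2.17),
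$$c_\phi\delta-C_\phi\rho\le-\mathcal F[\phi]\le C_\phi\delta.$$
With (C9) and (C10), and after decreasing $\rho_0$ once more, this gives (2.20). Restoring the units supplies the factor $\varepsilon$. ∎

## References

- Bedrossian, J., Coti Zelati, M., Punshon-Smith, S. & Weber, F. 2020 *Arch. Ration. Mech. Anal.* **237**, 103; arXiv:1905.03299.
- Bernard, D. 1999 *Phys. Rev. E* **60**, 6184.
- Chen, S., Ecke, R. E., Eyink, G. L., Rivera, M., Wan, M. & Xiao, Z. 2006 *Phys. Rev. Lett.* **96**, 084502.
- Dudley, E. 2023 arXiv:2305.05717.
- Elgindi, T., Hu, W. & Šverák, V. 2017 *Commun. Math. Phys.* **355**, 145; arXiv:1511.02530.
- Eyink, G. L. 1996 *Physica D* **91**, 97.
- Eyink, G. L. 2006 A turbulent constitutive law for the two-dimensional inverse energy cascade. *J. Fluid Mech.* **549**, 191.
- Germano, M. 1986 *Phys. Fluids* **29**, 1755.
- Gkioulekas, E. & Tung, K. K. 2007 *J. Fluid Mech.* **576**, 173; arXiv:nlin/0512005.
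- Johnson, P. L. 2020 *Phys. Rev. Lett.* **124**, 104501.
- Johnson, P. L. 2021 *J. Fluid Mech.* **922**, A3; arXiv:2102.06844.
- Kraichnan, R. H. 1967 *Phys. Fluids* **10**, 1417.
- Kraichnan, R. H. 1976 *J. Atmos. Sci.* **33**, 1521.
- Kuksin, S. 2008 *Commun. Math. Phys.* **284**, 407.
- Kuksin, S. & Shirikyan, A. 2012 *Mathematics of Two-Dimensional Turbulence*. Cambridge University Press.
- Lindborg, E. 1999 *J. Fluid Mech.* **388**, 259.
- Nadiga, B. T. & Bouchet, F. 2011 *Phys. Fluids* **23**, 095105; arXiv:1210.1857.
- Sznitman, A.-S. & Widmayer, K. 2026 arXiv:2602.15805.
- Villani, C. 2009 Hypocoercivity. *Mem. Amer. Math. Soc.* **202**.
- Xiao, Z., Wan, M., Chen, S. & Eyink, G. L. 2009 *J. Fluid Mech.* **619**, 1.
- *Non-uniqueness of invariant measures for the stochastic 2D Navier–Stokes equations.* 2026 arXiv:2612.36305.
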